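\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{nota}[prop]{Notation}
\newtheorem{exam}[prop]{Example}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fb}{\kk\mathsf{FB}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
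\DeclareMathOperator{\Hom}{Hom}

\title[Cyclic operads and unstable homology]{Cyclic operads, periplectic Lie superalgebras, and unstable homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell associates to a cyclic operad an $\Ext$ module over a twisted Brauer category, related by spectral sequences to the homology of the Conant--Vogtmann Lie algebras and to hairy graph homology. We show that both spectral sequences collapse, for every cyclic operad and in every dimension. For the initial unital cyclic operad, where one family of non-torsion classes was known, we calculate the whole module.

We then allow arbitrary coefficients. A unit gives an action of the periplectic Lie superalgebra, and we prove a product formula for all $\Ext$ groups between its thin Kac modules. This yields a sharp bound on Powell's module for unital cyclic operads. In an explicit range, we also express that module in terms of graph homology.
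\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero and $\cC$ a cyclic operad, possibly without unit, with $\cC(\mathbf 0)=0$. If $V$ is a symplectic vector space, then $\cC(V)$ is a Lie algebra. Kontsevich \cite{Ko} and Conant and Vogtmann \cite{CV} related its homology to graph homology as $\dim V\to\infty$.

Powell \cite{P} constructs one complex which governs all $V$ at once. Write $\cD=(\kk\mathsf{db})_{(-;-)}$ and $\cU=(\kk\mathsf{ub})_{(-;+)}$ for his twisted downward and upward Brauer categories, and $\mathsf{FB}$ for finite sets and bijections. The exterior algebra $\Lambda^*_\odot\cC$ is a $\cD$-module. Its Koszul complex $\cK(\cC)=\cU\otimes_{\fb}\Lambda_\odot^*\cC$ is a complex of $\cU$-modules, with homology
\[
\cH_*(\cC):=\Ext_{\cD}(\fb,\Lambda^*_\odot\cC).
\]
We grade this by the exterior degree $t$. By \cite[Theorems 2, 5 and 6]{P}, applying $V^{\otimes\bullet}\otimes_\cU-$ to $\cK(\cC)$ gives the Chevalley--Eilenberg complex of $\cC(V)$. Applying $\cU^\sharp\otimes_\cU-$, where $\sharp$ is linear duality, gives the hairy graph complex, whose homology is $\Tor^{\cD}(\fb,\Lambda^*_\odot\cC)$.

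In homology, \cite{P} obtains two universal coefficients spectral sequences, and regards their edge morphisms as approximations. Our first result is that they lose nothing.

\begin{THM}\label{A}
The functors $V^{\otimes\bullet}\otimes_\cU-$ and $\cU^\sharp\otimes_\cU-$ are exact. Hence, for every $\cC$ and every finite-dimensional symplectic $V$, the edge morphisms are isomorphisms:
\[
V^{\otimes\bullet}\otimes_\cU\cH_*(\cC)\cong H_*^{\mathsf{CE}}(\cC(V)),\qquad
\cU^\sharp\otimes_\cU\cH_*(\cC)\cong\Tor^{\cD}(\fb,\Lambda^*_\odot\cC).
\]
\end{THM}

This corrects the assertion in \cite{P} that the first functor is not exact. The proof is a finite rank form of an argument of Nagpal, Sam and Snowden \cite[\S3]{NSS}.

The real problem is therefore to calculate $\cH_*(\cC)$. Consider first the initial unital cyclic operad $\cI$, which is $\kk$ in arity two. In arity $2n$, the degree $t$ then corresponds to $\Ext^{n-t}$. Powell \cite[Theorem 7]{P} shows that $\Ext^0$ contains the Specht modules $S_{(\ell^{\ell-1})}$ and that these are not torsion. (An element is \emph{torsion} if it generates a submodule supported in finitely many arities.)

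For a $\fb$-module $N$ and $\lambda\vdash n$, put $N_\lambda:=\Hom_{\mathfrak S_n}(S_{\lambda'},N(\mathbf n))$. Note the conjugate: $\lambda$ lists the \emph{column} lengths. For $\ell\ge1$, let $\cP_\ell$ be the set of partitions with $\lambda_\ell\ge\ell-1$ such that
\begin{itemize}
\item if $\ell$ is odd, all parts are even and $\lambda_{\ell+2}\le\ell-1$;
\item if $\ell$ is even, exactly the first $\ell$ parts are odd and $\lambda_{\ell+1}\le\ell-2$.
\end{itemize}
These sets are disjoint. For a finite set $I$ of positive integers, put $\|I\|=\sum_{i\in I}(4i-1)$; by convention $\max\emptyset=0$.

\begin{THM}\label{B}
There is an isomorphism of graded $\cU$-modules
\[
\cH_*(\cI)\ \cong\ \bigoplus_{I}J_{\max I}\big[\|I\|\big]\ \oplus\ \bigoplus_{k\ge1}\ \bigoplus_{I\subseteq\{1,\dots,k-1\}}M_k\big[2k-1+\|I\|\big],
\]
where $[t]$ places a module in degree $t$, and
\begin{enumerate}
\item $J_k\subseteq\cU(\mathbf 0,-)$ is generated by $S_{(\ell^{\ell-1})}$, $\ell=2k+1$; it is the sum of the $S_{\lambda'}$ with $\lambda\in\bigcup_{j\ge k}\cP_{2j+1}$;
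\item $M_k$ is generated by $S_{(\ell^{\ell-1})}$, $\ell=2k$; it is the sum of the $S_{\lambda'}$ with $\lambda\in\cP_{2k}$, each occurring once.
\end{enumerate}
Moreover, $\cH_*(\cI)$ is torsion-free and $\Ext^0$ is exactly $\bigoplus_{\ell\ge1}S_{(\ell^{\ell-1})}$.
\end{THM}

The starting point is that a unit extends the $\cD$-module structure of $\Lambda_\odot^*\cC$ to an action of the periplectic Lie superalgebra $\p(m)$. The resulting module is filtered by thin Kac modules $K(\mu)$, and $\cI$ corresponds to $\mu=0$. To go beyond $\cI$, one needs all the groups $\Ext^*(K(\lambda),K(\mu))$.

Let $\lambda,\mu\in\mathbb Z^m$ be non-increasing. For each $i$, place a letter $\su$ of \emph{colour} $\mu_i\bmod2$ at the integer $\mu_i+m-i$, and a letter $\sd$ of colour $\lambda_i\bmod 2$ at $\lambda_i+m-i$. Read the letters from left to right, with $\su$ first in case of a tie. This \emph{coloured word} describes a path starting at height $0$, in which $\su$ steps up and $\sd$ steps down.

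Put $F_{\lambda,\mu}=0$ if the path goes below height $0$. Otherwise, let $F_{\lambda,\mu}(z)$ be the product of the following weights over its $2m-1$ interior vertices. At odd height, the weight is $1$ if the two adjacent letters have the same colour, and $0$ if not. At even height $h$, it is given by
\[
\begin{array}{l|cccc}
 &\su\su&\su\sd&\sd\su&\sd\sd\\ \hline
\text{same colour}&1&1&1&1+z^{2h-1}\\
\text{different colours}&0&z^{h-1}&z^{h}&0
\end{array}
\]
For example, $\lambda=(3,3,3,2)$ and $\mu=(1,0,0,0)$ give $\su_0\su_0\su_0\sd_0\su_1\sd_1\sd_1\sd_1$, with colours as subscripts, and $F_{\lambda,\mu}=z^2(1+z^3)$. For partitions, $F_{\lambda,\mu}$ is unchanged by appending zeros.

\begin{THM}\label{C}
For all $m$ and all non-increasing $\lambda,\mu\in\mathbb Z^m$,
\[
\sum_{i}\dim\Ext^i_{\p(m)}(K(\lambda),K(\mu))\,z^{\frac12(|\lambda|-|\mu|)-i}=F_{\lambda,\mu}(z).
\]
\end{THM}

If $\cC(\mathbf 1)=0$ and $\cC(\mathbf 2)=\kk$, as for the commutative, associative and Lie operads, we give $\cC(\mathbf n)$ \emph{weight} $n-2$. The weight is additive and is indicated by a superscript $(w)$. Let $\cG_*$ be the homology of the even graph complex of $\cC_{\ge3}$ without hairs. Disconnected graphs are allowed, and the degree is the number of vertices.

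\begin{THM}\label{D}
Let $\cC\neq0$ be a unital cyclic operad, finite-dimensional in each arity, and let $\overline\cC=\cC/\cI$, as a $\fb$-module.
\begin{enumerate}
\item For every partition $\lambda$, there is a coefficientwise inequality
\[
\sum_t\dim\cH_t(\cC)_\lambda\,z^t\ \le\ \sum_{s,\mu}\dim(\Lambda^s_\odot\overline\cC)_\mu\,z^sF_{\lambda,\mu}(z).
\]
If $\cC=\cI\oplus\overline\cC$ with zero composition on $\overline\cC$, then equality holds and $\cH_*(\cC)$ is torsion-free.
\item Suppose that $\cC(\mathbf 1)=0$ and $\cC(\mathbf 2)=\kk$. If $|\lambda_i-i+1|>3w$ for all $i\ge1$, then
\[
\cH_*(\cC)^{(w)}_\lambda\cong\cH_*(\cI)_\lambda\otimes\cG^{(w)}_*.
\]
\end{enumerate}
\end{THM}

\begin{rem*}
Some condition on $\lambda$ is needed in (2), since $\cG^{(1)}_*=0$ whereas $\cH_1(\cC)^{(1)}$ contains $\cC(\mathbf 3)$. For the remaining $\lambda$ and general $\cC$, we obtain only the bound (1). The odd variant of the theory in \cite{P} is not treated here.
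\end{rem*}

\begin{rem*}
Our main tool is the translation functors of Balagovic et al.\ \cite{B}, who determined the composition factors of Kac modules. Boe and Kujawa \cite{BK} used these functors to resolve Kac modules, and Nehme \cite{Ne} determined $\Ext^1$ between simple modules. We know of no earlier calculation of the groups in Theorem \ref{C}. Computing extensions of standard modules recursively by translation is a classical strategy; compare Shelton \cite{Sh}. Periplectic actions on linear complexes occur in Sam's work \cite{Sa}. The ideals $J_k$ in Theorem \ref{B} have an analogue for $\gl(m|n)$, due to Akin and Weyman \cite{AW}.
\end{rem*}

\paragraph{\bf Organization:}
Section \ref{s2} proves Theorem \ref{A}. Section \ref{s3} introduces the periplectic action and the exact sequences given by translation. Theorem \ref{C} is proved in Section \ref{s4}. Theorem \ref{B} is proved in Section \ref{s5}, independently of Section \ref{s4}, and Theorem \ref{D} in Section \ref{s6}.

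\section{The Koszul complex as a family}\label{s2}

This section rewrites $\cK(\cC)$ as a family of Chevalley--Eilenberg complexes, parametrized by all alternating forms.

\subsection{Passing to Schur functors}

Write $N(W)$ for the Schur functor of a $\fb$-module $N$, and $\bS_\lambda$ for that of $S_\lambda$. A $\cU$-module structure on $N$ amounts to a natural action of $A(W)=S^*(\Lambda^2W)$ on $N(W)$; see \cite[\S4.3]{SS} and \cite[\S11.2]{P}.

Any alternating form $\omega$ on $W$, even a degenerate one, defines a Lie bracket on $\cC(W)$. Its Chevalley--Eilenberg differential $\partial_\omega$ is linear in $\omega$. The description of the differential in \cite[\S7.1 and \S9.1]{P} says that
\begin{equation}\label{family}
\cK(\cC)(W)=\Big(A(W)\otimes\Lambda^*\cC(W),\ \sum_j r_j\otimes\partial_{\omega_j}\Big),
\end{equation}
where $(r_j)$ and $(\omega_j)$ are dual bases of $\Lambda^2W$ and $\Lambda^2W^*$. Being an identity of Schur functors, this also holds for a super vector space $W$.

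\subsection{Exactness}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\kk_\omega$ be the residue field of $A(V)$ at the symplectic form $\omega$. Since $\cU$ is generated over $\fb$ by the morphisms with one chord, $V^{\otimes\bullet}\otimes_\cU N$ is the quotient of $N(V)$ by the relations $(v\wedge v')n=\omega(v,v')n$. Thus it equals $\kk_\omega\otimes_{A(V)}N(V)$.

The orbit map $GL(V)\to\Lambda^2V^*$ of $\omega$ has surjective differential, because $\omega$ is non-degenerate. Hence it is smooth, and $\kk[GL(V)]$ is flat over $A(V)$. The $GL(V)$-action trivializes the pullback of $N(V)$ along this map, naturally in $N$:
\[
\kk[GL(V)]\otimes_{A(V)}N(V)\cong\kk[GL(V)]\otimes_\kk\big(\kk_\omega\otimes_{A(V)}N(V)\big).
\]
The left side is exact in $N$, so $V^{\otimes\bullet}\otimes_\cU-$ is exact.

Let $T^d$ be the functor $V\mapsto V^{\otimes d}$ on symplectic spaces. A functor is called algebraic if it is a subquotient of a sum of these; $T^\bullet\otimes_\cU N$ is an example. By \cite[\S6.8]{P}, the dual of $(\cU^\sharp\otimes_\cU N)(\mathbf d)$ is naturally $\Hom(T^\bullet\otimes_\cU N,T^d)$. By a theorem of Sam and Snowden, recalled in \cite[\S6.6]{P}, $T^d$ is injective among algebraic functors. So $\cU^\sharp\otimes_\cU-$ is exact as well. Both functors therefore commute with homology.
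\end{proof}

\section{Units and the periplectic Lie superalgebra}\label{s3}

Here we evaluate \eqref{family} on a purely odd space $W=\Pi U$, with $\dim U=m$, and identify the extra symmetry supplied by a unit.

\subsection{The action}

Passing to $\Pi U$ conjugates partitions. Thus $A(\Pi U)$ is $R:=S^*(S^2U)$, and $N_\lambda=\Hom_{GL(U)}(\bS_\lambda U,N(\Pi U))$ if $\lambda$ has at most $m$ parts. For a $\cU$-module $N$, the Pieri inclusion $\bS_\lambda U\subseteq S^2U\otimes\bS_{\lambda-2e_i}U$ defines a map $N_{\lambda-2e_i}\to N_\lambda$, which we call \emph{multiplication}. The same applies to any equivariant $R$-module.

Regard $x\in\Lambda^2U$ as a skew map $U^*\to U$, and $q\in S^2U^*$ as a symmetric map $U\to U^*$. The periplectic Lie superalgebra is
\[
\p=\p(m)=S^2U^*\oplus\gl(U)\oplus\Lambda^2U.
\]
The outer summands are odd and abelian, and $[x,q]=xq$. All $\p$-modules are assumed rational over $GL(U)$, and $\Ext$ is taken in this category. We ignore parity shifts, so odd morphisms are allowed. For non-increasing $\mu\in\mathbb Z^m$, the \emph{thin Kac module} is
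\[
K(\mu)=\mathrm{Ind}_{\gl(U)\oplus S^2U^*}^{\p}\bS_\mu U=\Lambda^*(\Lambda^2U)\otimes\bS_\mu U .
\]

\begin{prop}\label{action}
Let $\cC\ne0$ be unital. Then $M(\cC):=\Lambda^*\cC(\Pi U)$ is a $\p$-module, on which $q$ acts by $\partial_q$ and $x\in\Lambda^2U=\cI(\Pi U)$ acts by $x\wedge-$. It has an increasing filtration with quotients
\[
\bigoplus_\mu K(\mu)\otimes(\Lambda_\odot^s\overline\cC)_\mu,\qquad s\ge0.
\]
If $\cC=\cI\oplus\overline\cC$ with zero composition on $\overline\cC$, the filtration splits, naturally in $U$.
\end{prop}

\begin{proof}
By the unit axiom, the bracket $[x,-]_q$ is the action of $xq\in\gl(U)$ on $\cC(\Pi U)$, once the identification $\Lambda^2U=\cI(\Pi U)$ is suitably scaled. Cartan's formula then says that $\partial_q(x\wedge c)+x\wedge\partial_qc=(xq)\cdot c$. Together with $\partial_q^2=0$, $x\wedge x=0$ and $GL(U)$-equivariance, these are the relations of $\p$.

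The subspace $\Lambda^{\le s}\cC(\Pi U)$ is stable under $GL(U)$ and $S^2U^*$, so $\Lambda^*(\Lambda^2U)\wedge\Lambda^{\le s}\cC(\Pi U)$ is a $\p$-submodule. The $s$th quotient is free over $\Lambda^*(\Lambda^2U)$ on $\Lambda^s\overline\cC(\Pi U)$, which is killed by $S^2U^*$ in the quotient. It is therefore the stated induced module. If the composition on $\overline\cC$ is zero, then $S^2U^*$ already kills $\Lambda^s\overline\cC(\Pi U)$ in $M(\cC)$, which gives the splitting.
\end{proof}

\subsection{Kac modules}

For a $\p$-module $M$, give $R\otimes M$ the differential $\sum r_j\otimes q_j$, with dual bases as before. This complex computes $\Ext^*_{\Lambda(S^2U^*)}(\kk,M)$, and $R=\Ext^*_{\Lambda(S^2U^*)}(\kk,\kk)$ acts by Yoneda products. Shapiro's lemma gives
\begin{equation}\label{shapiro}
\Ext^*(K(\lambda),M)\cong\Hom_{GL(U)}\big(\bS_\lambda U,H^*(R\otimes M)\big).
\end{equation}
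By \eqref{family}, this is $\cH_*(\cC)_\lambda$ when $M=M(\cC)$.

\begin{nota}
Put $E_t(\lambda,\mu)=\Ext^{i}(K(\lambda),K(\mu))$, where $t=\frac12(|\lambda|-|\mu|)-i$. Under \eqref{shapiro}, $t$ is the exterior degree in $K(\mu)$. Put $E=\bigoplus_t E_t$ and $P(\lambda,\mu)=\sum_t\dim E_t(\lambda,\mu)z^t$.
\end{nota}

\begin{lem}\label{basic}\
\begin{enumerate}
\item If $\lambda_i<\mu_i$ for some $i$, then $E(\lambda,\mu)=0$.
\item $P(\lambda,\mu)$ is unchanged on adding $(1,\dots,1)$ to both $\lambda$ and $\mu$.
\item If $\lambda_m=\mu_m$, or if $\lambda_1=\mu_1$, then $P(\lambda,\mu)$ is unchanged on deleting these two entries.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{shapiro} and the Littlewood--Richardson rule. For (2), tensor with $\det$, which is a $\p$-module since $\mathrm{tr}(xq)=0$.

If $\lambda_m=\mu_m$, we may assume by (2) that both are zero. The complex $R\otimes K(\mu)$ is a complex of polynomial functors of $U$. So the multiplicity of $\bS_\lambda$ in its homology is the same for $\dim U=m$ and $\dim U=m-1$. The case $\lambda_1=\mu_1$ follows by duality, since $K(\lambda)^*\cong K(\lambda^\vee)$ with $\lambda^\vee_i=1-m-\lambda_{m+1-i}$ \cite[\S3.6]{B}.
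\end{proof}

\begin{lem}\label{local}
Let $M$ be a finite-dimensional $\p$-module and $q\in S^2U^*$ a non-degenerate form, with orthogonal group $O_m$. For fixed $\lambda$ and $j\gg0$, evaluation at $q$ gives an isomorphism
\[
\Ext^*\big(K(\lambda+(2j,\dots,2j)),M\big)\cong\Hom_{O_m}\big(\bS_\lambda U,H(M,q)\big).
\]
\end{lem}

\begin{proof}
Let $\delta\in R$ be the discriminant. It spans $\det^2$, and $R[\delta^{-1}]=\kk[GL(U)/O_m]$. By Frobenius reciprocity, evaluation at $q$ is an isomorphism of complexes
\[
\Hom_{GL(U)}(\bS_\lambda U,R[\delta^{-1}]\otimes M)\cong\Hom_{O_m}(\bS_\lambda U,M).
\]
These are finite-dimensional, so $R[\delta^{-1}]$ may be replaced by $\delta^{-j}R$ for $j\gg0$. Now take homology, using that $O_m$ is reductive.
\end{proof}

For $M=K(0)=M(\cI)$, we have $H(M,q)=H_*(\so_m)$. We recall its classical description \cite[Chapter VI]{GHV}. Let $c_i$ be the cocycle obtained by antisymmetrizing $\mathrm{tr}(X_1\cdots X_{4i-1})$. Then
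\begin{equation}\label{so}
H^*(\so_{2k+1})=\Lambda(c_1,\dots,c_k),\qquad H^*(\so_{2k})=\Lambda(c_1,\dots,c_{k-1},e),\quad\deg e=2k-1.
\end{equation}
The orthogonal group fixes the $c_i$ and acts on $e$ by the determinant. In $H^*(\so_{2k+1})$, one has $c_i=0$ for $i>k$.

\subsection{Translation functors}

\begin{nota}
We identify $\lambda$ with the set $a=\{\lambda_i+m-i\}\subset\mathbb Z$, and likewise $\mu$ with $b$, writing $K(a)$ and $E(a,b)$. For $x\in a$, the set $a[x\to y]$ is obtained by replacing $x$ by $y$. If $y$ already belongs to $a$, then $K(a[x\to y]):=0$.
\end{nota}

\begin{prop}[{\cite[\S4 and \S5.2]{B}}]\label{theta}
There are exact endofunctors $\Theta_c$, $c\in\mathbb Z$, of the category of finite-dimensional $\p$-modules, with $\Theta_c$ left adjoint to $\Theta_{c+1}$. If $c\notin a$, then $\Theta_cK(a)=0$. If $c\in a$, there is an exact sequence
\[
0\to K(a[c\to c-1])\to\Theta_cK(a)\to K(a[c\to c+1])\to0 .
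\]
\end{prop}

In the conventions of \cite{B}, our $K(a)$ is the thin Kac module with weight diagram $-a$, and our $\Theta_c$ is their $\Theta_{-c}$. These functors are summands of $-\otimes(U\oplus\Pi U^*)$. The order of the terms in the sequence comes from the fact that $\Pi U^*$ is stable under $\gl(U)\oplus S^2U^*$. The constructions are defined over $\mathbb Q$, hence over $\kk$. By exactness, the adjunction extends to $\Ext^*$, compatibly with Yoneda products.

Note that $\Theta_yK(b)=0$ if $y\notin b$, and also if both $y-1$ and $y+1$ lie in $b$.

\begin{lem}\label{moves}\
\begin{enumerate}
\item Suppose that $y\in a$, $y-1\notin a$ and $\Theta_yM=0$. Then multiplication is an isomorphism
\[
\Ext^i(K(a[y\to y-2]),M)\cong\Ext^{i+1}(K(a),M)\qquad(i\in\mathbb Z).
\]
For $M=K(b)$, it preserves $t$.
\item Suppose that $y\in b$, $y+1\notin b$ and $y\notin a$. Then composition with a class in $\Ext^1(K(b[y\to y+2]),K(b))$ is an isomorphism $E_t(a,b[y\to y+2])\cong E_t(a,b)$. In particular, $E(a,b)=0$ if $y+2\in b$.
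\item Suppose that $x\in a$, $x-1\notin a$, that $x-1,x\in b$, and that $x+1\notin b$. Then there is a long exact sequence
\[
\cdots\to E_t(a[x\to x-2],b)\to E_t(a,b)\xrightarrow{\ \varphi_x\ }E_{t-1}(a[x\to x-1],b[x\to x+1])\to\cdots.
\]
The map $\varphi_x$ sends $g$ to the adjoint of $g\circ\pi$, where $\pi\colon\Theta_{x-1}K(a[x\to x-1])\to K(a)$ is the projection.
\end{enumerate}
\end{lem}

\begin{proof}
If $y\in a$ and $y-1\notin a$, then $X=\Theta_{y-1}K(a[y\to y-1])$ has submodule $K(a[y\to y-2])$ and quotient $K(a)$. Moreover, $\Ext^*(X,M)\cong\Ext^*(K(a[y\to y-1]),\Theta_yM)$. Taking $y=x$ and $M=K(b)$ gives (3), since there $\Theta_xK(b)=K(b[x\to x+1])$.

In (1), it follows that the connecting map is an isomorphism. This map is composition with a class in $\Ext^1(K(\lambda),K(\lambda-2e_j))$, for the relevant $j$. By \eqref{shapiro}, that group is a quotient of the line $\Hom_{GL(U)}(\bS_\lambda U,S^2U\otimes\bS_{\lambda-2e_j}U)$. So it is spanned by the class induced from the corresponding extension of $(\gl(U)\oplus S^2U^*)$-modules. Composition with this class is multiplication, which proves (1).

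For (2), the module $Y=\Theta_{y+1}K(b[y\to y+1])$ has submodule $K(b)$ and quotient $K(b[y\to y+2])$. Also $\Ext^*(K(a),Y)=0$, because $\Theta_yK(a)=0$.
\end{proof}

\begin{cor}\label{domino}
Let $\cC$ be as in Theorem \ref{D}(2) and let $\lambda$ be any partition. Suppose that $\lambda_i>\lambda_{i+1}$ and $|\lambda_i-i+1|>3w$ for some $i$. Then multiplication
$\cH_*(\cC)^{(w)}_{\lambda-2e_i}\to\cH_*(\cC)^{(w)}_\lambda$
is an isomorphism. The source is read as zero if $\lambda-2e_i$ is not a partition.
\end{cor}

\begin{proof}
Take $m$ large. By Proposition \ref{action}, $M(\cC)^{(w)}$ has a finite filtration by modules $K(\mu)$ with $|\mu|=w+2s$ and $s\le w$. Their sets $b$ satisfy $[0,m-1-3w]\subseteq b\subseteq[0,m-1+3w]$. The integer $y=\lambda_i+m-i$ is positive and $|y-(m-1)|>3w$. So either $y\notin b$ or $y\pm1\in b$. Thus $\Theta_yM(\cC)^{(w)}=0$, and Lemma \ref{moves}(1) applies.
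\end{proof}

\section{Extensions between Kac modules}\label{s4}

We prove Theorem \ref{C} by removing the first letter $\sd$ from the coloured word. The exact sequences do this directly in all cases but one, which is the subject of Proposition \ref{split}.

\subsection{Reduction to coloured words}

\begin{lem}\label{word}
The polynomial $P(a,b)$ depends only on the coloured word, and is unchanged if all colours are reversed. It is zero if the word has two adjacent letters $\su$, or two adjacent letters $\sd$, of different colours.
\end{lem}

\begin{proof}
A letter at position $p$, preceded by $j$ letters of its own kind, has colour $p-j\bmod2$. So the colours, up to reversal, record exactly the parities of the gaps between consecutive letters.

Take an initial segment of the word and move each of its letters by $-2$, one at a time, starting from the left. When a letter $\sd$ at $y$ is to be moved, no other letter is at $y-1$ or $y$, so Lemma \ref{moves}(1) applies. When a letter $\su$ at $y+2$ is to be moved, no letter is at $y$ or $y+1$, so Lemma \ref{moves}(2) applies. Hence any one gap can be increased by two without changing $P$. With Lemma \ref{basic}(2), this proves the first statement.

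For the second, the gap between the two letters is even, so we may take it to be two. Then Lemma \ref{moves}(1) or (2) identifies $E(a,b)$ with zero.
\end{proof}

We may therefore write $P(v)$ and $E(v)$, as well as $F(v)$, for a coloured word $v$. Lemma \ref{local} and \eqref{so} give
\begin{equation}\label{top}
\dim E(\su_0^{2r+1}\sd_0^{2r+1})=2^r\qquad(r\geq 0).
\end{equation}

\subsection{The first descent}

\begin{lem}\label{wang}
Consider a word $\su_0^{k+1}\sd_\epsilon v$, with $k\ge0$ and $\epsilon\in\{0,1\}$.
\begin{enumerate}
\item If $k$ is odd, then $P(\su_0^{k+1}\sd_\epsilon v)=z^{\epsilon k}P(\su_\epsilon^kv)$.
\item If $k$ is even, then $P(\su_0^{k+1}\sd_1v)=0$. Also $P(\su_0\sd_0v)=P(v)$.
\item If $k>0$ is even, there is a long exact sequence
\[
\cdots\to E_t(\su_0^kv)\to E_t(\su_0^{k+1}\sd_0v)\to E_{t-k}(\su_1^kv)\to E_{t-1}(\su_0^kv)\to\cdots .
\]
\end{enumerate}
\end{lem}

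\begin{proof}
Realize the word by $b=[0,k]\cup\sigma$ and $a=\{p\}\cup\tau$. Here $p\in\{k,k+1\}$ has parity $\epsilon$, the elements of $\sigma$ exceed $k+1$, and those of $\tau$ exceed $p$. For $y\le p$, put $E^{y}=E(\{y\}\cup\tau,b)$.

Lemma \ref{basic} gives $E^{-1}=0$ and $E^0\cong E(\su_0^kv)$. Lemma \ref{moves}(1) gives $E^y\cong E^{y-2}$ if $y\ge1$ and $y\ne k$. So, for $-1\le y\le p$ with $y\neq k$, the space $E^y$ is $E(\su_0^kv)$ if $y$ is even and zero if $y$ is odd. This settles the cases $p=k+1$ and $p=k=0$.

Let $p=k>0$, and apply $\varphi_k,\varphi_{k-1},\dots,\varphi_1$ in turn. For $x<k$, the source of $\varphi_x$ is
\[
E\big(\{x\}\cup\tau,\ [0,x]\cup[x+2,k+1]\cup\sigma\big).
\]
The remaining term in its long exact sequence vanishes, by Lemma \ref{moves}(2) with $y=x$. So these $\varphi_x$ are isomorphisms. The last target is $E(\{0\}\cup\tau,\{0\}\cup[2,k+1]\cup\sigma)$, which is $E(\su_1^kv)$ by Lemma \ref{basic}(3). The sequence of $\varphi_k$ thus reads
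\[
\cdots\to E^{k-2}_t\to E_t(a,b)\to E_{t-k}(\su_1^kv)\to\cdots.
\]
This gives the remaining cases.
\end{proof}

\subsection{A splitting result}

When $v$ starts with $\sd_0$, both outer terms in Lemma \ref{wang}(3) can be non-zero. We show that the connecting map vanishes, by transporting this fact from the known case \eqref{top} along Yoneda products.

\begin{prop}\label{split}
For even $k>0$, one has $P(\su_0^{k+1}\sd_0\sd_0v)=(1+z^{2k-1})\,P(\su_0^{k-1}v)$.
\end{prop}

\begin{proof}
Realize the word by $a=\{k,k+1\}\cup\tau$ and $b=[0,k]\cup\sigma$, where all elements of $\sigma$ and $\tau$ exceed $2k+2$. By Lemma \ref{wang}(1),
\begin{equation}\label{outer}
P(\su_0^k\sd_0v)=P(\su_0^{k-1}v),\qquad P(\su_1^k\sd_0v)=z^{k-1}P(\su_0^{k-1}v).
\end{equation}
These are the outer terms in Lemma \ref{wang}(3). So it suffices to prove that $\varphi_k$, with source $E(a,b)$, is surjective.

\smallskip
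\emph{Step 1: a chain of maps.} Put $\tau^+=[k+2,2k]\cup\sigma$, so that $|\tau^+|=|\tau|$. Apply in turn the $2k-1$ maps
\[
\varphi_k,\varphi_{k-1},\dots,\varphi_1,\quad\varphi_{k+1},\varphi_k,\dots,\varphi_3 .
\]
They leave $\tau$ and $\sigma$ fixed. The other elements run through pairs of sets $(\alpha_j,\beta_j)$, $0\le j\le n:=2k-1$, where
\begin{gather*}
(\alpha_0,\beta_0)=(\{k,k+1\},[0,k]),\qquad(\alpha_k,\beta_k)=(\{0,k+1\},\{0\}\cup[2,k+1]),\\
(\alpha_n,\beta_n)=(\{0,2\},\{0,2\}\cup[4,k+2]).
\end{gather*}
Put $X_j=K(\alpha_j\cup\tau)$, $X_j^+=K(\alpha_j\cup\tau^+)$ and $Y_j=K(\beta_j\cup\sigma)$. We obtain maps
\[
\psi_j\colon\Ext^*(X_j,Y_j)\to\Ext^*(X_{j+1},Y_{j+1}),\qquad\psi_j^+\colon\Ext^*(X^+_j,Y_j)\to\Ext^*(X^+_{j+1},Y_{j+1}).
\]

We claim that both are isomorphisms for $j>0$. For $j\ne0,k$, the remaining term of the long exact sequence vanishes by Lemma \ref{moves}(2) with $y=x$, as in the previous proof. For $j=k$, that term is $E(\{0,k-1\}\cup\tau',\beta_k\cup\sigma)$, where $\tau'$ is $\tau$ or $\tau^+$. By Lemma \ref{moves}(1), we may move the odd element $k-1$ down to $1$. The term then vanishes by Lemma \ref{basic}(1), since the second element of $\beta_k$ is $2$.

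\smallskip
\emph{Step 2: $\psi_0^+$ is surjective.} Its source is $E([k,2k]\cup\sigma,[0,k]\cup\sigma)$. The common elements $\sigma$ can be deleted by Lemma \ref{basic}(3), so this space has dimension $2^{k/2}$, by \eqref{top}. By \eqref{outer} and the same argument, each of the other two terms of its long exact sequence has total dimension $2^{k/2-1}$. The sequence is therefore short exact.

\smallskip
\emph{Step 3: lifting products.} Let $D_j\subseteq\Ext^*(X_j,Y_j)$ be spanned by the products $g\circ f$, with $f\in\Ext^*(X_j,X_j^+)$ and $g\in\Ext^*(X_j^+,Y_j)$. We show that $\psi_j(D_j)\supseteq D_{j+1}$.

Write $\psi_j=\varphi_x$. Let $\pi\colon\Theta_{x-1}X_{j+1}\to X_j$ and $\pi^+\colon\Theta_{x-1}X^+_{j+1}\to X^+_j$ be the projections, and take a product $g'\circ f'\in D_{j+1}$. By Steps 1 and 2, $g'=\psi_j^+(g)$ for some $g$. The kernel of $\pi$ is $K(\alpha_j[x\to x-2]\cup\tau)$, so $\Ext^*(\ker\pi,X_j^+)=0$ by Lemma \ref{basic}(1). Hence there is $f\in\Ext^*(X_j,X_j^+)$ such that
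\[
f\circ\pi=\pi^+\circ\Theta_{x-1}f'.
\]
Now $\psi_j(g\circ f)$ is the adjoint of $(g\circ\pi^+)\circ\Theta_{x-1}f'$. By naturality of the adjunction, this is $g'\circ f'$.

\smallskip
\emph{Step 4: conclusion.} We have
\[
X_n^+=K(\{0,2\}\cup[k+2,2k]\cup\sigma),\qquad Y_n=K(\{0,2\}\cup[4,k+2]\cup\sigma).
\]
Since $k$ is even, the first set is turned into the second by repeatedly moving the elements of the middle interval by $-2$, starting from the left. No position reached lies in $\alpha_n\cup\tau$. By Lemma \ref{moves}(2), composition with one class of $\Ext^*(X_n^+,Y_n)$ is therefore an isomorphism $\Ext^*(X_n,X_n^+)\cong\Ext^*(X_n,Y_n)$.

Thus $D_n=\Ext^*(X_n,Y_n)$. By Step 3, $\psi_{n-1}\cdots\psi_0$ is surjective. By Step 1, so is $\psi_0$.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{C}]
We show that $P=F$ by induction on $m$; both are $1$ on the empty word. If the path goes below height $0$, then $\lambda_i<\mu_i$ for some $i$, and both vanish. Both also vanish in the second situation of Lemma \ref{word}, and both are invariant under reversing the colours.

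We may therefore assume that the word is $\su_0^{k+1}\sd_\epsilon v$, and that adjacent letters of the same kind have the same colour. Its first peak has height $k+1$ and the next vertex has height $k$. In each case below, the relation stated for $P$ also holds for $F$, by inspection of the weights at these two vertices.
\begin{itemize}
\item If $k$ is odd, then $P=z^{\epsilon k}P(\su_\epsilon^kv)$, by Lemma \ref{wang}(1).
\item If $k$ is even and $\epsilon=1$, then $P=0$. If $k=\epsilon=0$, then $P=P(v)$. These are Lemma \ref{wang}(2).
\item If $k>0$ is even, $\epsilon=0$ and $v=\su_\eta v'$, then one outer term in Lemma \ref{wang}(3) vanishes, by Lemma \ref{word}. Hence $P=z^{\eta k}P(\su_\eta^{k+1}v')$.
\item If $k>0$ is even, $\epsilon=0$ and $v=\sd_0v'$, then $P=(1+z^{2k-1})P(\su_0^{k-1}v')$, by Proposition \ref{split}.
\end{itemize}
All the words on the right are shorter, so the induction is complete.
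\end{proof}

\section{The initial unital cyclic operad}\label{s5}

In this section we determine $\cH_*:=\cH_*(\cI)$ together with its module structure. Put $\rho_\ell=((\ell-1)^\ell)$, the conjugate of $(\ell^{\ell-1})$; thus $\rho_1$ is empty.

\subsection{The isotypic components}

For each $q$, the map $x\mapsto xq$ is a Lie algebra morphism $(\Lambda^2U,[-,-]_q)\to\gl(U)$. Antisymmetrizing $\mathrm{tr}(x_1q\cdots x_{4i-1}q)$ therefore gives an $R$-valued cocycle, natural in $U$. Cap product with it is a morphism of $\cU$-modules $c_i\colon\cH_t\to\cH_{t-4i+1}$. Put $c_I=\prod_{i\in I}c_i$.

\begin{prop}\label{isotypic}
The space $(\cH_*)_\lambda$ is zero unless $\lambda$ lies in some $\cP_\ell$. For $\lambda\in\cP_\ell$, iterated multiplication is an isomorphism $(\cH_*)_{\rho_\ell}\cong(\cH_*)_\lambda$. These spaces are isomorphic, compatibly with the $c_i$, to the part of $H_*(\so_\ell)$ on which $O_\ell$ acts by $\det^{\ell-1}$.
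\end{prop}

\begin{proof}
By Corollary \ref{domino} with $w=0$, we may remove two boxes from row $i$ whenever $\lambda_i>\lambda_{i+1}$ and $\lambda_i\ne i-1$. If $(\cH_*)_\lambda\ne0$, the result is again a partition, with isomorphic component. The process ends at a partition all of whose corners satisfy $\lambda_i=i-1$. This is one of the $\rho_\ell$.

Conversely, start from $\rho_\ell$ and add two boxes at a time, never creating a row $i$ of length $i-1$. The first $\ell$ rows are unconstrained. The later rows have even length, so the only constraint is $\lambda_i\le i-3$ for the least odd $i>\ell$. Filling the rows from the top, we see that the partitions reached are exactly those of $\cP_\ell$.

Finally, $\rho_\ell+((2j)^\ell)$ lies in $\cP_\ell$ for all $j\geq 0$. Apply Lemma \ref{local} with $m=\ell$.
\end{proof}

\subsection{The module structure}

\begin{proof}[Proof of Theorem \ref{B}]
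For $k\ge0$, let $\cH^{k}_t\subseteq\cH_t$ be the sum of the isotypic components for which $\lambda$ has exactly $2k$ odd parts. For $k\ge1$ these are the $\lambda\in\cP_{2k}$.

Each $\cH_t^k$ is a submodule. Indeed, the action of $S^2U$ adds two boxes, so it changes $k$ by at most one. A passage between $k$ and $k+1$, in either direction, must add one box to each of the rows $2k+1$ and $2k+2$. For $k\ge1$ this is impossible, since $\lambda_{2k+1}\le2k-2$ on $\cP_{2k}$, while $\lambda_{2k+1}\ge2k+1$ on $\cP_{2k+2}$. For $k=0$, Proposition \ref{isotypic} and \eqref{so} show that $\cH^1_t=0$ for $t\ne1$ and that $\cH_1^0=0$.

We have $\cH_0=\cU(\mathbf 0,-)$, the sum of the $S_{\lambda'}$ with all $\lambda_i$ even. Consider the morphism
\[
(c_I)_I\colon\cH^0_t\longrightarrow\bigoplus_{\|I\|=t}\cH_0 .
\]
Let $\lambda\in\cP_{2j+1}$. By Proposition \ref{isotypic} and \eqref{so}, this morphism maps the $\lambda$-component isomorphically onto the $\lambda$-components of the summands with $\max I\le j$. So it is injective, with image $\bigoplus J_{\max I}$. Here $J_k$ is the sum of the components indexed by $\bigcup_{j\ge k}\cP_{2j+1}$, which is the set of even partitions containing $\rho_{2k+1}$. By \cite{AD}, the ideal of $S^*(\Lambda^2W)$ generated by one irreducible summand consists of all summands whose diagrams contain it. Hence $J_k$ has the stated generator.

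For $k\ge1$, put $M_k=\cH^k_{2k-1}$. By Proposition \ref{isotypic}, the $\lambda$-component of $\cH^k_*$ is dual to $e\cdot\Lambda(c_1,\dots,c_{k-1})$ for each $\lambda\in\cP_{2k}$. So $M_k$ is multiplicity-free, and it is generated by its $\rho_{2k}$-component. Moreover, the $c_I$ with $I\subseteq\{1,\dots,k-1\}$ and $\|I\|=t-2k+1$ define an isomorphism $\cH_t^k\cong\bigoplus_IM_k$.

Multiplication $(\cH_*)_\lambda\to(\cH_*)_{\lambda+2e_1}$ is always bijective, by Corollary \ref{domino}, so there is no torsion. Finally, a class in $(\cH_t)_\lambda$ lies in $\Ext^{|\lambda|/2-t}$. For $\lambda\in\cP_\ell$, we have $t\le\dim\so_\ell=|\rho_\ell|/2\le|\lambda|/2$. Equality throughout holds exactly for $\lambda=\rho_\ell$ and the top class of $\so_\ell$, on which $O_\ell$ does act by $\det^{\ell-1}$. This identifies $\Ext^0$.
\end{proof}

\begin{exam}
Let $\dim V=2n>0$. The ideal $J_k(V)$ is non-zero exactly when $k\le n$, and its fibre at $\omega$ is then $\kk$. The Pfaffian kills $M_k(V)$, since all diagrams occurring in $M_k(V)$ have an odd number of rows. So Theorems \ref{A} and \ref{B} give the Poincar\'e polynomial $\prod_{i=1}^n(1+z^{4i-1})$ for $\cI(V)=\mathfrak{sp}_{2n}$, as they should.
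\end{exam}

\section{Unital cyclic operads and graph homology}\label{s6}

It remains to apply the preceding results to a general unital cyclic operad.

\subsection{The bound}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Take $m>|\lambda|$. Proposition \ref{action} gives a finite filtration of the $\bS_\lambda U$-isotypic part of the complex $R\otimes M(\cC)$. The first page of the associated spectral sequence is
\[
\bigoplus_{s,\mu}E_{t-s}(\lambda,\mu)\otimes(\Lambda^s_\odot\overline\cC)_\mu
\]
in total degree $t$, and it converges to $\cH_t(\cC)_\lambda$. The inequality follows from Theorem \ref{C}.

If the composition on $\overline\cC$ is zero, the filtration splits, so equality holds. In that case, multiplication $\cH_*(\cC)_\lambda\to\cH_*(\cC)_{\lambda+2e_1}$ is a direct sum of maps $E(\lambda,\mu)\to E(\lambda+2e_1,\mu)$. If the source is non-zero, then $\lambda_1\ge\mu_1$, so $y=\lambda_1+m+1$ does not lie in $b$. The map is then bijective, by Lemma \ref{moves}(1). Thus multiplication in the first row is always injective, and no non-zero submodule has finite support.
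\end{proof}

\subsection{Relating to graph homology}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $r$ be the number of indices $i$ with $\lambda_i-i+1>3w$. By hypothesis $\lambda_{r+1}-r<-3w$, so $r>3w$.

Apply Corollary \ref{domino} in the weights $w$ and $0$. Neither side of the claimed isomorphism changes if we remove two boxes from the last non-empty row, as long as its index exceeds $r$. So either both sides vanish, or we may assume that $\lambda$ has exactly $r$ parts. By the same corollary, we may then add $(2j,\dots,2j)$ to these parts, for any $j\geq 0$. Lemma \ref{local}, with $m=r$, now gives
\[
\cH_*(\cC)^{(w)}_\lambda\cong\Hom_{O_r}\big(\bS_\lambda U,H_*(\so_r\ltimes\mathfrak g)^{(w)}\big),\qquad
\cH_*(\cI)_\lambda\cong\Hom_{O_r}\big(\bS_\lambda U,H_*(\so_r)\big),
\]
where $\mathfrak g=\cC_{\ge3}(\Pi U)$ carries the bracket given by a non-degenerate form.

We conclude by Kontsevich's argument \cite{Ko,CV}. Since $\so_r$ is reductive and acts semisimply,
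\[
H_*(\so_r\ltimes\mathfrak g)\cong H_*(\so_r)\otimes H_*\big((\Lambda^*\mathfrak g)_{SO_r}\big).
\]
In weight $w$, the complex $\Lambda^*\mathfrak g=(\Pi U)^{\otimes\bullet}\otimes_\cU\cK(\cC_{\ge3})$ involves only tensors of degree $n\le3w<r$. In these degrees, the fundamental theorems of invariant theory \cite{W} show that $O_r$ acts trivially on $((\Pi U)^{\otimes n})_{SO_r}$. They also identify this space with $\cU(\mathbf 0,\mathbf n)^\sharp$, compatibly with contractions. So, in weight $w$, the complex $(\Lambda^*\mathfrak g)_{SO_r}$ is $\cU(\mathbf 0,-)^\sharp\otimes_\cU\cK(\cC_{\ge3})$, with trivial $O_r$-action. This is the graph complex without hairs \cite[Theorem 6]{P}, and the result follows.
\end{proof}

\end{document}
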